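\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\cT{\mathcal T}
\newcommand\fa{\mathfrak a}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\var{\varepsilon}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\im{\operatorname{im}}
\newcommand\spa{\operatorname{span}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\pf{\noindent\underline{Proof:} }
\newcommand\qed{\hfill$\Box$\medskip}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\title{Twistor spinors on semi-Riemannian symmetric spaces\\ and the submaximal number of twistor spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the twistor equation on symmetric spaces of every signature and classify the non-conformally flat ones with a non-parallel solution. We also find the largest number of twistor spinors on an arbitrary non-conformally flat manifold, and the local form of the metrics which attain it.
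\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a connected semi-Riemannian spin manifold of dimension $n\ge3$ and index $\nu\le n/2$. Its complex spinor bundle $S$ has rank $d=2^{[n/2]}$. A {\em twistor spinor} is a section $\varphi$ of $S$ with
\[
\nabla_X\varphi+\tfrac1n\,X\cdot D\varphi=0\qquad\mbox{for all }X\in TM,
\]
where $D$ is the Dirac operator. We write $\cT(M)$ for the space of solutions and put
\[
\dim\cT(M)=q(M)\cdot 2^{[n/2]} .
\]
One always has $q\le2$, with equality on simply connected conformally flat manifolds (see \cite{BFGK}).

H.~Baum \cite{Ba} computed $\cT(M)$ for the indecomposable Lorentzian symmetric spaces from their classification in \cite{CW}. She found that on the non-conformally flat ones all twistor spinors are parallel and $q\le\frac12$. Later work gave local descriptions of manifolds with one twistor spinor in Lorentzian signature and in low dimensions (cf.\ \cite{BL}, \cite{Lei}, \cite{Li2}), and an algebraic method for homogeneous examples (cf.\ \cite{GZ}). For general non-conformally flat manifolds, A.~Lischewski \cite[Section 8]{Li1}, building on \cite{AC}, bounded the number of real twistor spinors by $\frac34$ of the maximum, which corresponds to $q\le\frac32$. He also studied the conformally Ricci-flat case further. The analogous gap problem for Einstein scales was solved in \cite{GS}.

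Here we first remove the assumptions on the signature and on indecomposability from the results of \cite{Ba}. Then we remove the assumption of symmetry from the bound. Let $W$ be the Weyl tensor and $N\subset TM$ the span of all vectors $W(X,Y)Z$. Our results are the following.

\begin{enumerate}
\item A simply connected, non-conformally flat symmetric space has a non-parallel twistor spinor if and only if $N$ is totally isotropic. These spaces form three explicit families $M_\rho$, $M_{\pm,B}$, $M_{H,c}$. With $k=\dim N$ they have, respectively,
\[
q=2^{-k}\big(1+\dim\Lambda N/(\im W)\big),\qquad q=\tfrac12+2^{1-k},\qquad q=(k+2)\,2^{-k},
\]
where $(\im W)$ is the ideal generated by the bivectors $W(X,Y)$. We give the solutions explicitly, also on all symmetric quotients.
\item A conformally flat symmetric spin manifold which is not flat has $q\in\{0,\frac12,\frac34,1,\frac32,2\}$. A flat one has $q=0$, $1$ or $1+2^{-j}$ with $0\le j\le\nu$. A non-conformally flat Lorentzian symmetric spin manifold, decomposable or not, has $q\in\{0,\frac14,\frac12\}$.
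\item {\em Every} non-conformally flat spin manifold satisfies
\[
q\le\tfrac12\quad\mbox{if }\nu\le1,\qquad\qquad q\le1\quad\mbox{if }\nu\ge2 .
\]
This is optimal for all $(n,\nu)$ except $(3,0)$, where $q=0$.
\item Suppose that equality holds in 3., and that $n\ge5$ if $\nu=1$. Then on an open dense set $g$ is locally conformal to one of the following metrics. For $\nu\le1$ it is a pp-wave, or a twisted product of a K\"ahler--Einstein surface with a conformally flat symmetric space. For $\nu\ge2$ it is
\[
2dx_1dy_1+2dx_2dy_2+f(x_1,x_2)\,dx_1^2+\la dz,dz\ra .
\]
Conversely, these metrics attain the bound on simply connected domains, unless they are conformally flat.
\end{enumerate}

For the Lorentzian dimensions 3 and 4, left out in 4., see \cite{Lew} and \cite{BL}. No list of all symmetric spaces of higher index is available, and we work with the curvature tensor instead. On the spaces with only parallel twistor spinors we obtain $\cT$ as the common kernel of the curvature operators; we do not classify those spaces for $\nu\ge2$.

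\section{Symmetric spaces with isotropic Weyl tensor}

We call a subspace {\em isotropic} if $g=\la\cdot,\cdot\ra$ vanishes on it identically. We use the identifications $(a\wedge b)v=\la a,v\ra b-\la b,v\ra a$ and $(a\otimes a)v=\la a,v\ra a$. For a self-adjoint endomorphism $T$ let $\widehat T(X,Y)=TX\wedge Y+X\wedge TY$. The curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ decomposes as
\[
R=W-\widehat P,\qquad P=\tfrac1{n-2}\Big(\Ric-\tfrac{\rm scal}{2(n-1)}\Big).
\]
The symmetries of $W$ give $W\in S^2\Lambda^2N$. In particular $\dim N\ge2$ wherever $W\ne0$.

A simply connected symmetric space $\tilde M$ is determined by $g$ and $R$ at one point $o$. The isotropy algebra of its transvection group $G$ is the holonomy algebra, and is spanned by the $R(X,Y)$. If $M=\tilde M/A$ is symmetric, then $A$ commutes with $G$. We shall need three families of such spaces $\tilde M$.

\medskip
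{\bf The spaces $M_\rho$.} Let $\rho$ be an algebraic curvature tensor on $\R^k$, $k\ge2$, such that $\rho(v,\cdot,\cdot,\cdot)=0$ only for $v=0$. Let $M_\rho$ be $\R^k\times\R^k\times\R^{n-2k}$ with the metric
\[
2\sum dx_idy_i+\sum\rho_{iajb}\,x_ax_b\,dx_idx_j+\la dz,dz\ra ,
\]
where the last term is flat of any signature. The Christoffel symbols are linear in $x$ and have values in $\spa(\partial_{y_i})$. Hence the curvature is parallel and is a universal non-zero multiple of $\rho$. The geodesics are polynomial, and the lines through the origin are geodesics. So $M_\rho$ is symmetric, $P=0$ and $N=\spa(\partial_{y_i})$.

\medskip
{\bf The spaces $M_{\pm,B}$.} Let $B\ne0$ be a self-adjoint endomorphism of a semi-Euclidean $\R^{n-2}$ with $B^2=0$, and let $Q=\pm I+B$. Let $M_{\pm,B}$ be $\R^n$ with the metric of Cahen--Wallach type
\[
2\,ds\,dt+\la Qx,x\ra\,ds^2+\la dx,dx\ra .
\]
Put $\ell=\partial_t$. The only curvature components at the origin are $R(\partial_s,Y)=\ell\wedge QY$, $Y\in\R^{n-2}$. Hence $P=\mp\,\ell\otimes\ell$, $W(\partial_s,Y)=\ell\wedge BY$ and $N=\R\ell\oplus\im B$.

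\medskip
{\bf The spaces $M_{H,c}$.} Let $H$ be a self-adjoint endomorphism of a semi-Euclidean $\R^{n+2}$ with $H^2=0$ and rank $k+1\ge3$, and let $c\ne0$. Let $M_{H,c}$ be the universal covering of a component of
\[
\{x\in\R^{n+2}\mid\la x,x\ra=c,\ \la Hx,x\ra=1\},
\]
and let $\pi:M_{H,c}\to\R^{n+2}$ be its immersion. The normal space at $x$ is spanned by the null vectors $e_-=Hx$ and $e_+=x-\frac c2Hx$, and $\la e_+,e_-\ra=1$. It is $H$-invariant. So the reflection in it preserves the submanifold, and $M_{H,c}$ is symmetric. Let $P$ denote the restriction of $H$ to the tangent space. The flat connection of $\R^{n+2}=\R e_+\oplus TM\oplus\R e_-$ is
\begin{equation}\label{flat}
\nabla_X+e_-\wedge(X-\tfrac c2PX)+e_+\wedge PX ,
\end{equation}
where $\nabla e_\pm=0$. The Gauss equation gives $R(X,Y)=c\,PX\wedge PY-\widehat P(X,Y)$. The first term is trace-free. Hence $P$ is indeed the Schouten tensor, $W(X,Y)=c\,PX\wedge PY$, and $N=\im P$ has dimension $k$. Every self-adjoint $P$ with $P^2=0$ and rank $\ge2$ occurs: extend it by $He_+=e_-$, $He_-=0$ and take $x=e_++\frac c2e_-$.

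\begin{pr}\label{ricci}
Let $\nabla W=0$, $W\neq0$, and let $N$ be isotropic. Then $\im P\subset N$, and $\widehat P(X,Y)$ annihilates the tensor $W$ for all $X,Y$.
\end{pr}

\pf $R(X,Y)$ annihilates $W$, because $W$ is parallel. So does $W(X,Y)$, because it vanishes on $N$. Hence $\widehat P(X,Y)$ annihilates $W$ and preserves $N$. By the pair symmetry of $\widehat P$, the latter means
\[
Pv\wedge u+v\wedge Pu=0\qquad\mbox{for all }v\in N,\ u\in N^\perp .
\]
Let $\dim N^\perp\ge3$. Wedging with $v$ shows $v\wedge Pv=0$, so $P=\lambda I$ on $N$. Then $v\wedge(P+\lambda)u=0$ for all $v\in N$, so $P=-\lambda I$ on $N^\perp\supset N$. Thus $PN^\perp=0$, which is equivalent to $\im P\subset N$.

Otherwise $n=4$ and $N=N^\perp$. The displayed equation then gives $PN\subset N$. Since $W$ spans $(\Lambda^2N)^{\otimes2}$, each $\widehat P(X,Y)$ is trace-free on $N$. For $v\in N$ the trace of $\widehat P(v,Y)$ on $N$ is $-2\la Pv,Y\ra$. So again $PN^\perp=0$. \qed

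\begin{pr}\label{class}
The simply connected symmetric spaces with $W\ne0$ and $N$ isotropic are exactly the spaces $M_\rho$, $M_{\pm,B}$ and $M_{H,c}$.
\end{pr}

\pf If $P=0$, then $R=W$ is a curvature tensor without kernel on $T_oM/N^\perp$, and we obtain some $M_\rho$.

Let $P\ne0$. Put $p=\la P\cdot,\cdot\ra$ and $w=\la W(\cdot,\cdot)\cdot,\cdot\ra$. Fix $X$ with $p(X,X)=\var=\pm1$, and let $U=\ker p(X,\cdot)$. On $U$ define
\[
b(Y,Z)=\var\,w(X,Y,X,Z),\qquad t(Y,Z,Z')=w(X,Y,Z,Z').
\]
The form $w$ vanishes if one argument lies in $N$. By Proposition \ref{ricci} it is therefore annihilated by each endomorphism $Z\mapsto p(X,Z)Y-p(Y,Z)X$, $Y\in U$.

Evaluating this condition on $(X,Z,X,Z')$ with $Z,Z'\in U$ gives $t(Z',Y,Z)+t(Z,Y,Z')=0$. So $t$ is totally skew, and $t=0$ by the Bianchi identity. Evaluating on $(X,Z_1,Z_2,Z_3)$ with $Z_i\in U$ gives
\begin{equation}\label{wb}
w(Y,Z_1,Z_2,Z_3)=p(Y,Z_2)\,b(Z_1,Z_3)-p(Y,Z_3)\,b(Z_1,Z_2).
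\end{equation}
Hence $b$ determines $W$.

Let $P$ have rank one. Then $P=\var\,\ell\otimes\ell$ with $\ell\in N$ and $\la\ell,X\ra=1$, and we may take $X$ null. Write $b=\la B_0\cdot,\cdot\ra$ on $\{\ell,X\}^\perp$. Since $p|_U=0$, the only components of $W$ are $W(X,Y)=\var\,\ell\wedge B_0Y$. From $\im B_0\subset N$ we get $B_0^2=0$. Thus $R(X,Y)=\var\,\ell\wedge(B_0-I)Y$ is the curvature of some $M_{\pm,B}$.

Let $P$ have rank $\ge2$. Putting $Z_1=Y$ in (\ref{wb}) gives $p(Y,\cdot)\wedge b(Y,\cdot)=0$ on $U$. Choose $Y_0\in U$ with $p(Y_0,Y_0)\ne0$. Then there is a number $c$ such that $b'=b-cp$ satisfies $b'(Y_0,\cdot)=0$. Polarization gives $p(Y_0,\cdot)\wedge b'(Y,\cdot)=0$, and inserting $Y_0$ gives $b'=0$. So $W(Y,Z)=c\,PY\wedge PZ$ on all of $T_oM$, with $c\ne0$. This is the curvature of some $M_{H,c}$. \qed

\begin{pr}\label{cent}
Let $\gamma$ be an isometry which commutes with $G$. On $M_\rho$ it is a translation by a vector of $N^\perp$. On $M_{\pm,B}$ it is a translation in $t$. On $M_{H,c}$ it satisfies $\pi\circ\gamma=\pm\pi$.
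\end{pr}

\pf The map $\gamma$ is determined by $\gamma(o)$, and all Killing fields of the isotropy algebra at $o$ vanish at $\gamma(o)$. The translations in the statement are flows of parallel vector fields, so they commute with $G$.

On $M_\rho$ the coordinates are normal coordinates, and the common kernel of the $R(X,Y)$ is $N^\perp$.

On $M_{\pm,B}$ the isotropy algebra consists of the fields $\sum u_j(s)\partial_{x_j}-\la u'(s),x\ra\partial_t$ with $u''=Qu$ and $u(0)=0$. Here
\[
u(s)=\big(f_s(\pm1)+f_s'(\pm1)B\big)u'(0),\qquad f_s(\lambda)=\sinh(s\sqrt\lambda)/\sqrt\lambda .
\]
For $s\ne0$ the zeros of $f_s$ are simple. So the common zeros of these fields are given by $s=0$, $x=0$.

On $M_{H,c}$ the $R(X,Y)$ have no common kernel in $T_oM$. Indeed, $R(a,\cdot)=0$ implies $Pa=0$, then $a\wedge PY=0$ for all $Y$, and so $a=0$. The transvections are linear maps commuting with $H$. Hence $\pi(\gamma(o))\in\spa(x,Hx)$, where $x=\pi(o)$. The two defining equations leave only the points $\pm x$, and equivariance gives $\pi\circ\gamma=\pm\pi$. \qed

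\section{Spinor representation}

Let $V$ be a semi-Euclidean space and $\Delta=\Delta(V)$ an irreducible complex module of its Clifford algebra, with $uv+vu=-2\la u,v\ra$. The even part of the algebra acts faithfully. The bivector $a\wedge b$ acts as $\frac14(ab-ba)$, so that $[\eta,v]=\eta(v)$ for $\eta\in\Lambda^2V$. For a set $Z$ of vectors or bivectors, $\Ann Z\subset\Delta$ denotes its common kernel. The vectors annihilating a non-zero spinor form an isotropic space.

\begin{lem}\label{null}
Let $L\subset V_\C$ be isotropic of dimension $k$.
\begin{enumerate}
\item $\dim\Ann L=2^{-k}\dim\Delta$, and only the vectors of $L$ annihilate $\Ann L$.
\item For $\fa\subset\Lambda^2L$ one has $\dim\Ann\fa=2^{-k}\dim(\Lambda L/(\fa))\,\dim\Delta$. This is at most $\frac34\dim\Delta$ if $\fa\ne0$. Moreover, $\Ann\Lambda^2L$ contains $\Ann L$ and $V\cdot\Ann L$.
\item A bivector $\eta$ annihilates $\Ann L$ if and only if $\eta(L^\perp)\subset L$ and ${\rm tr}\,\eta|_L=0$. It annihilates $\Ann\Lambda^2L$ only if $\eta\in\Lambda^2L$.
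\end{enumerate}
\end{lem}

\pf We have $\Delta\simeq\Lambda L\otimes\Delta(L^\perp/L)$, where $L$ acts by exterior multiplication and a dual isotropic space by contraction. Here $\Ann L=\Lambda^kL\otimes\Delta(L^\perp/L)$. This gives 1.\ and the last claim of 2.

The annihilator of $\fa$ in $\Lambda L$ is the orthogonal space of the ideal $(\fa)$ for the pairing into $\Lambda^kL$. A non-zero element $l_1\wedge l_2+l_3\wedge l_4+\dots$ in normal form acts injectively on $\Lambda\spa(l_3,\dots,l_k)$. This proves 2.

If $\eta$ annihilates both $\Ann L$ and $v\cdot\Ann L$, then $\eta(v)\in L$ by 1. This applies to all $v\in L^\perp$ in the first case of 3., and to all $v$ in the second. Finally, $\eta(L^\perp)\subset L$ means $\eta=\sum l_i\wedge v_i$ with $l_i\in L$. Such an $\eta$ acts on $\Ann L$ as $-\frac12\sum\la l_i,v_i\ra=\frac12{\rm tr}\,\eta|_L$. \qed

Estimates for the kernel of a bivector, of the following kind, are also used in \cite{AC} and \cite{FL}.

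\begin{lem}\label{half}
\begin{enumerate}
\item Let $\eta=\sum_{j=1}^ru_j\wedge v_j$, $r\ge1$, with $2r$ mutually orthogonal non-null vectors. Then $\dim\Ann\eta\le\frac12\dim\Delta$. Equality requires $r=2$ and $\la u_1,u_1\ra\la v_1,v_1\ra=\la u_2,u_2\ra\la v_2,v_2\ra$.
\item Let $V$ have index $\le1$ and let $\eta\ne0$ be a real bivector. Then $\dim\Ann\eta\le\frac12\dim\Delta$. If equality holds, then either $\eta$ is nilpotent and $\Ann\eta=\Ann\ell$ for a real null vector $\ell$, or $\eta=\lambda(e_1\wedge e_2+e_3\wedge e_4)$ with orthonormal space-like vectors $e_i$.
\end{enumerate}
\end{lem}

\pf 1. The operators $u_jv_j$ commute and have eigenvalues $\pm\mu_j$, where $\mu_j^2=-\la u_j,u_j\ra\la v_j,v_j\ra\neq0$. Multiplication by $u_j$ changes only the $j$-th sign. So all $2^r$ joint eigenspaces have the same dimension. Of two sign patterns which differ in one place, at most one satisfies $\sum\pm\mu_j=0$. This gives the bound.

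In case of equality exactly one of any two such patterns is a solution. So changing any two signs of a solution gives a solution. Then any two of its terms $\pm\mu_j$ add up to zero, which forces $r=2$ and $\mu_1^2=\mu_2^2$.

2. In normal form, $\eta$ is the sum of a semisimple part as in 1.\ and a nilpotent part $\ell\wedge u$ on the orthogonal complement. Here $\ell$ is null, $u\perp\ell$ is space-like, and either part may be absent. The kernel of $\eta$ is the intersection of the two kernels. Since $\Ann(\ell\wedge u)=\Ann\ell$, a nilpotent part halves the kernel of the semisimple part. Now apply 1., noting that at most one of the planes is Lorentzian. \qed

\section{General properties of twistor spinors}

We use the tractor form of the twistor equation; see \cite{BFGK} and \cite{BJ} for proofs. The tractor bundle $\T=\R e_+\oplus TM\oplus\R e_-$ carries the metric extending $g$ for which $e_\pm$ are null, orthogonal to $TM$, and $\la e_+,e_-\ra=1$. Its connection and curvature are
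\begin{equation}\label{trac}
\begin{split}
\nabla^\T_X&=\nabla_X+\Gamma_X,\qquad\Gamma_X=e_-\wedge X+e_+\wedge PX,\\
\Omega(X,Y)&=W(X,Y)+e_+\wedge C(X,Y),
\end{split}
\end{equation}
where $C(X,Y)=(\nabla_XP)Y-(\nabla_YP)X$. The bundle, its metric and its connection are conformally invariant. A conformal change of $g$ multiplies $e_+$ by an arbitrary positive function. The first two derivatives of $e_+$, together with $e_+$, span $\T$. Therefore:
\begin{equation}\label{dense}
\mbox{\em A non-zero parallel subbundle of $\T_\C$ is not orthogonal to $e_+$ on any open set.}
\end{equation}

The spinor bundle of $\T$ is $\Sigma=S\oplus e_+\cdot S$, where $e_-\cdot S=0$. A section $\Psi=\varphi+e_+\cdot\psi$ is parallel if and only if
\begin{equation}\label{tw}
\nabla_X\varphi=-X\cdot\psi,\qquad\nabla_X\psi=-\tfrac12PX\cdot\varphi .
\end{equation}
This holds exactly when $\varphi\in\cT(M)$ and $\psi=\frac1nD\varphi$. In that case $\Omega(X,Y)\Psi=0$, that is,
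\begin{equation}\label{int}
W(X,Y)\varphi=0,\qquad W(X,Y)\psi+\tfrac12C(X,Y)\cdot\varphi=0 .
\end{equation}

Let $F\subset\Sigma$ be the subbundle spanned by the global parallel sections. Its rank is $\dim\cT(M)$. Every subspace of a fibre $F_x$ extends to a parallel subbundle of $F$, and the vectors or bivectors annihilating such a subbundle form a parallel subbundle as well. We shall use the following result once.

\begin{thm}\label{LN} {\em (\cite{LN}, see also \cite[Theorem 1]{Li2})}\\
Let $L\subset\T$ be a parallel isotropic subbundle of rank $2$. On an open dense set, $L\cap e_+^\perp$ projects to a null line in $TM$. Locally on this set there is a metric conformal to $g$ for which this line is parallel and contains the image of $\Ric$.
\end{thm}

On a symmetric space, (\ref{tw}) has constant coefficients in a parallel frame along any geodesic. Let $\tau_X$ be the parallel transport from $o$ to $\exp X$, and let $Z=\frac12X\cdot PX$. Then
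\begin{equation}\label{expl}
\varphi(\exp X)=\tau_X\Big(\sum_{j\ge0}\frac{Z^j}{(2j)!}\,\varphi(o)-\sum_{j\ge0}\frac{Z^j}{(2j+1)!}\,X\cdot\psi(o)\Big).
\end{equation}
To solve the twistor equation on such a space it remains to find the space $F_o$ of initial values.

\section{Twistor spinors on non-conformally flat symmetric spaces}

The first step needs only $\nabla W=0$. In this case let $N_0$ be the smallest parallel subbundle of $TM$ containing $\im P$. On a symmetric space $N_0=\im P$.

\begin{pr}\label{main}
Let $M$ be simply connected, with $\nabla W=0$ and $W\ne0$. If $N$ is not isotropic, every twistor spinor is parallel. If $N$ is isotropic of rank $k$, put $\fa=\spa\{W(X,Y)\}+N\wedge N_0\subset\Lambda^2N$. Then
\[
F=\Ann\fa\,\oplus\,e_+\cdot\Ann N,\qquad q(M)=2^{-k}\big(1+\dim\Lambda N/(\fa)\big),
\]
where the annihilators are taken in $S$. In particular, non-parallel twistor spinors exist.
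\end{pr}

\pf We have $n\ge4$, so $\nabla W=0$ implies $C=0$. Let $\varphi\in\cT(M)$. By (\ref{int}), $W(X,Y)$ annihilates $\varphi$ and $\psi$. Differentiating $W(X,Y)\varphi=0$ gives $W(X,Y)Z\cdot\psi=0$. Taking the commutator with $Z$ we obtain
\[
N\cdot\psi=0 .
\]
If $N$ is not isotropic, then $\psi=0$ and $\varphi$ is parallel.

Let $N$ be isotropic. Then $N_0\subset N$ by Proposition \ref{ricci}. Differentiating $N\cdot\psi=0$ gives $N\cdot PX\cdot\varphi=0$. If $\eta\in\Lambda^2N$ is parallel along a curve, then so is $\eta\varphi$, since $\eta X\cdot\psi=0$ by Lemma \ref{null}. Hence the elements of $\Lambda^2N$ annihilating $\varphi$ form a parallel subbundle. It contains $N\wedge\im P$ and all $W(X,Y)$, so it contains $\fa$. This proves $F\subset\Ann\fa\oplus e_+\cdot\Ann N$.

Conversely, $X\cdot\Ann N\subset\Ann\fa$ and $PX\cdot\Ann\fa\subset\Ann N$. So the subbundle $\Ann\fa\oplus e_+\cdot\Ann N$ is parallel. The curvature $\Omega=W$ vanishes on it, so it is spanned by parallel sections. Lemma \ref{null} gives its rank. \qed

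For the three families this yields
\begin{equation}\label{table}
\begin{array}{l|c|c}
 &\fa&q\\ \hline
M_\rho&\im W&2^{-k}(1+\dim\Lambda N/(\im W))\\
M_{\pm,B}&\ell\wedge N&\frac12+2^{1-k}\\
M_{H,c}&\Lambda^2N&(k+2)\,2^{-k}
\end{array}
\end{equation}
For example, take a graph on $\{1,\dots,k\}$ without isolated vertices, and let $\rho$ be the sum of $(dx_i\wedge dx_j)^2$ over its edges. Then $\dim\Lambda N/(\im W)$ is the number of independent sets of the graph.

Now let $M=\tilde M/A$ be a symmetric spin manifold covered by one of these spaces. Its spin structure is a lift of the action of $A$, and $\cT(M)$ is the invariant part of $\cT(\tilde M)$. Let $a$ be a parallel vector field with $Pa=0$. By (\ref{expl}), the two lifts of the translation by $a$ act on initial values as
\begin{equation}\label{transl}
(\varphi,\psi)\longmapsto\pm(\varphi-a\cdot\psi,\ \psi).
\end{equation}
With the lower sign only $0$ is fixed. We apply Proposition \ref{cent}.

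\medskip
{\bf 1. case:} $\tilde M=M_\rho$. Then $A\subset N^\perp$. If a lower sign occurs in (\ref{transl}), then $\cT(M)=0$. Otherwise the initial values are $\Ann\fa\oplus e_+\cdot\Ann(N+\spa A)$.

\medskip
{\bf 2. case:} $\tilde M=M_{\pm,B}$. Then $A\subset\R\ell\subset N$. So $\cT(M)=0$ if a lower sign occurs, and $\cT(M)=\cT(\tilde M)$ otherwise.

\medskip
{\bf 3. case:} $\tilde M=M_{H,c}$. Put $L=\im H=\R e_-\oplus N$. Proposition \ref{main} says that $F=\Ann\Lambda^2L\subset\Sigma$. The connections (\ref{flat}) and (\ref{trac}) differ by a form with values in $\Lambda^2L$. So $\cT(\tilde M)$ is the space of constant spinors of $\R^{n+2}$ annihilated by $\Lambda^2L$.

An element of $A$ acts on $\R^{n+2}$ as $\pm I$, and $-I$ preserves the orientation only for even $n$. Its lift acts as $\pm1$ or $\pm\omega$, where $\omega$ is the volume element. Hence $\cT(M)$ is $0$, or $\cT(\tilde M)$, or one of the two chiral parts of $\cT(\tilde M)$. Since $\Ann\Lambda^2L=(\Lambda^kL\oplus\Lambda^{k+1}L)\otimes\Delta(L^\perp/L)$, these parts have equal dimension if $n>2k$, and dimensions $k+1$ and $1$ if $n=2k$.

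\medskip
We collect the results of this section.

\begin{pr}\label{sum}
Let $M$ be a non-conformally flat symmetric spin manifold.
\begin{enumerate}
\item If $\tilde M$ is one of the spaces $M_\rho$, $M_{\pm,B}$, $M_{H,c}$, then $\cT(M)$ is given by (\ref{expl}), Proposition \ref{main} and the three cases above.
\item Otherwise all twistor spinors are parallel, and $\cT(\tilde M)\simeq\Ann\{R(X,Y)\}$.
\item If $\nu=0$, then $q=0$. If $\nu=1$, then $q\in\{0,\frac14,\frac12\}$.
\end{enumerate}
\end{pr}

\pf Only 3.\ remains to be shown. For $\nu\le1$ we are in case 2. A non-zero parallel spinor forces $\im\Ric$ to be isotropic, so all Riemannian de Rham factors are flat. This settles $\nu=0$.

For $\nu=1$ it follows from \cite{CW} that $\tilde M$ is the product of a Euclidean space and a space with metric $2ds\,dt+\sum\lambda_jx_j^2ds^2+\sum dx_j^2$, $\lambda_j\ne0$. In the standard frame its parallel spinors are the constants in $\Ann\partial_t$, a space of dimension $d/2$ (\cite[Proposition 5]{Ba}). The group $A$ acts on the Euclidean factor by translations. On the other factor, by \cite{CK1} (see \cite[Theorem 3]{Ba}), its differentials form a group of order at most $2$, which changes the signs of some $x_j$. So $A$ acts on $\Ann\partial_t$ through a subgroup of $\{\pm1,\pm\omega'\}$, where $\omega'$ is a product of an even, positive number of the $\partial_{x_j}$. As $\omega'$ anticommutes with its first factor, it is trace-free. The fixed space therefore has dimension $0$, $d/4$ or $d/2$. \qed

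\section{Twistor spinors on conformally flat symmetric spaces}

Let $M$ be a conformally flat symmetric spin manifold; for the conformal geometry of these spaces see \cite{CK2}. On $\tilde M$ every initial value occurs in (\ref{expl}). So $\cT(M)$ is the fixed space in $\Sigma_o$ of the monodromy group $\Theta\subset{\rm Spin}(\T_o)$.

If $M$ is flat, $A$ consists of translations and (\ref{transl}) applies. Then $q=0$ if a lower sign occurs. Otherwise $q=1+2^{-j}$ if $\spa A$ is isotropic of dimension $j$, and $q=1$ if it is not isotropic.

From now on let $R=-\widehat P\ne0$. The equation $[R(X,Y),P]=0$ reads
\[
\la P^2X,Z\ra Y-\la P^2Y,Z\ra X+\la Y,Z\ra P^2X-\la X,Z\ra P^2Y=0 .
\]
Its trace in $Y$ gives $P^2=\lambda I$ for some $\lambda\in\R$. Extend $P$ to a self-adjoint endomorphism $H$ of $\T_o$ by $He_+=e_-$ and $He_-=\lambda e_+$. Then
\[
H^2=\lambda I,\qquad[H,\Gamma_X]=0,\qquad[\Gamma_X,\Gamma_Y]=-R(X,Y).
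\]

Let $\sigma\in SO(\T_o)$ be the image of an element of $\Theta$. The transvections along $\exp tX$ act on the parallel tractors of $\tilde M$ by the one-parameter group generated by $\Gamma_X$. Hence $\sigma$ commutes with all $\Gamma_X$, and so with all $R(X,Y)$. It follows that $\sigma e_+=\alpha e_++\beta e_-+a$, where $a$ lies in the common kernel $V_0\subset T_oM$ of the $R(X,Y)$. The vector $e_+$ generates $\T_o$ under the $\Gamma_X$, and $\Gamma_a$ commutes with them. Therefore
\[
\sigma=\alpha I+\beta H+\Gamma_a .
\]

{\bf 1. case:} $V_0=0$. Orthogonality of $\sigma$ gives $\alpha\beta=0$. So $\sigma=\pm I$, or $\lambda>0$ and $\sigma=\pm H/\sqrt\lambda$. A lift of such a $\sigma\ne I$ is, up to sign, the product of an orthonormal basis of its $(-1)$-eigenspace, and is trace-free on $\Sigma_o$. If $-1\in\Theta$, then $q=0$. Otherwise $|\Theta|\in\{1,2,4\}$, and averaging the character gives $q=2/|\Theta|$.

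\medskip
{\bf 2. case:} There is $0\ne a\in V_0$. Then $Pa\wedge Y+a\wedge PY=0$ for all $Y$. Hence $Pa=\mu a$ and $P+\mu I=\tau\,a\otimes a$, with $\tau\la a,a\ra=2\mu$. Here $\tau\ne0$, since $R\ne0$. As $n\ge3$, the operator $P+\mu I$ has rank one for only one $\mu$, so $V_0=\R a$. With $b=e_-+\mu e_+$ we have
\[
\Gamma_a=b\wedge a,\qquad H+\mu I=b\otimes b+\tau\,a\otimes a .
\]

Let $\mu\ne0$. Then $U=\spa(a,b)$ is non-degenerate. The map $\sigma$ is $\pm I$ on $U^\perp$, and lies in $SO(U)$ on $U$. The sign $-$ requires $n$ to be even. So $\Theta$ acts by scalars on the joint eigenspaces of $b\wedge a$ and, for even $n$, the volume element $\omega$. There are two or four of these, of equal dimension. Hence $q\in\{0,\frac12,1,\frac32,2\}$.

Let $\mu=0$. Then $H^2=\Gamma_a^2=0$, and orthogonality gives $\sigma=\pm\exp(t\,b\wedge a)$. Each element of $\Theta$ thus has a semisimple part $\pm1$ or, for even $n$, $\pm\omega$, and a unipotent part $1+\frac t2\,ba$. A fixed spinor is fixed by both parts. The unipotent parts fix either all of $\Sigma_o$ or the space $\Ann(b\wedge a)$ of dimension $\frac32d$. For even $n$ both spaces split evenly under $\omega$, because they are preserved by a non-null vector orthogonal to $a$ and $b$. Hence $q\in\{0,\frac34,1,\frac32,2\}$.

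\medskip
We have proved:

\begin{pr}
A conformally flat, non-flat symmetric spin manifold has $q\in\{0,\frac12,\frac34,1,\frac32,2\}$. A flat one has $q=0$, $1$ or $1+2^{-j}$ with $0\le j\le\nu$.
\end{pr}

By \cite{Ba}, the indecomposable conformally flat Lorentzian spaces realize exactly the values of the first list other than $\frac12$. The value $\frac12$ occurs on $(H^3_1/\{\pm I\})\times\R P^3$ with curvatures $-1$ and $1$. There $\T_o=\R^{2,2}\oplus\R^4$, and for a suitable spin structure $\Theta\simeq\mathbb Z_2^2$ is generated by the volume elements of the two summands.

\section{Twistor spinors on arbitrary non-conformally flat manifolds}

In this section $M$ is any connected spin manifold which is not conformally flat. At a point $x$ put
\[
F^0=\{\varphi(x)\mid\varphi\in\cT(M)\},\qquad F^1=\{\psi(x)\mid\varphi\in\cT(M),\ \varphi(x)=0\}.
\]
Then $\dim\cT(M)=\dim F^0+\dim F^1$.

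\begin{pr}\label{gap}
One has $q\le\frac12$ if $\nu\le1$, and $q\le1$ if $\nu\ge2$. If $(n,\nu)=(3,0)$, then $q=0$.
\end{pr}

\pf Let $n\ge4$, and choose $x$ with $W_x\ne0$. By (\ref{int}), every $W(X,Y)$ annihilates $F^0$ and $F^1$. Differentiating $W(X,Y)\varphi=0$ at a zero of $\varphi$ gives $W(X,Y)Z\cdot F^1=0$. Hence $N\cdot F^1=0$.

If $N$ is not isotropic, then $F^1=0$ and $\dim F^0<d$. This is always so for $\nu\le1$, where Lemma \ref{half} gives $\dim F^0\le d/2$. If $N$ is isotropic of dimension $k\ge2$, then Lemma \ref{null} gives $\dim F^1\le2^{-k}d\le d/4$ and $\dim F^0\le3d/4$.

Let $n=3$, and choose $x$ with $c=C(X,Y)\ne0$. In the same way $c\cdot F^0=0$ and $c\cdot Z\cdot F^1=0$ for all $Z$. For $\psi\ne0$ the spinors $Z\cdot\psi$ span $S_x$, so $F^1=0$. Finally $\dim F^0\le1=d/2$, and $F^0=0$ unless $c$ is null. \qed

\subsection*{Equality for $\nu\ge2$}

\begin{pr}\label{eq2}
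Let $\nu\ge2$ and $q(M)=1$. Then on an open dense set $g$ is locally conformal to
\begin{equation}\label{walker}
2dx_1dy_1+2dx_2dy_2+f(x_1,x_2)\,dx_1^2+\la dz,dz\ra .
\end{equation}
Conversely, a non-flat metric (\ref{walker}) on a simply connected domain has $q=1$.
\end{pr}

\pf We first work near a point with $W\ne0$. By the proof of Proposition \ref{gap}, $N$ is an isotropic plane and $F^0=\Ann\Lambda^2N$. Choose vector fields with $W(X_0,Y_0)=l_1\wedge l_2\ne0$, and put $c=C(X_0,Y_0)$. Multiplying the second equation of (\ref{int}) by $l_i$ gives $l_i\cdot c\cdot F^0=0$. Applied to $\Ann N$ this shows $c\perp N$. Applied to $TM\cdot\Ann N$ it then shows $c\cdot\Ann N=0$, so $c\in N$. Therefore
\[
\Omega(X_0,Y_0)=m_1\wedge m_2,\qquad m_i\in l_i+\R e_+ .
\]

Let $U=\spa(m_1,m_2)$, and let $\Sigma_0=\Ann U\subset\Sigma$, which has rank $d/2$. Since $m_1m_2F=0$, we have a map
\[
\mu:F\to\Sigma_0\oplus\Sigma_0,\qquad\Psi\mapsto(\Psi_1,\Psi_2)=(m_1\Psi,m_2\Psi),
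\]
with kernel $F\cap\Sigma_0$. Put $a_i(X)=\nabla^\T_Xm_i$ and $t(X)=\la a_1(X),m_2\ra=-\la a_2(X),m_1\ra$. Note that $\la a_i(X),e_+\ra=-\la l_i,X\ra$. Differentiating $m_1m_2\Psi=0$ for parallel $\Psi$ gives
\begin{equation}\label{star}
a_1(X)\Psi_2-a_2(X)\Psi_1+2t(X)\Psi=0\qquad\mbox{for all }\Psi\in F .
\end{equation}

Suppose that $t\ne0$ at some point. Then $F\cap\Sigma_0=0$, so $\mu$ is onto. Choose $X\in\ker t$ outside $N^\perp$. By (\ref{star}) both $a_i(X)$ annihilate $\Sigma_0$, so they lie in $U\subset e_+^\perp$. This contradicts $X\notin N^\perp$. Thus $t=0$, and we may regard the $a_i(X)$ as elements of $U^\perp/U$ acting on $\Sigma_0$.

Choose $X_j$ with $\la l_i,X_j\ra=\delta_{ij}$. Consider (\ref{star}) for $X_1,X_2$ as a linear system on $\Sigma_0\oplus\Sigma_0$. Multiplication by $e_+$ shows that it has no non-zero solution with $e_+\Psi_1=e_+\Psi_2=0$. These pairs form a space of dimension $d/2$, so $\mu$ has rank at most $d/2$. As $F$ has rank $d$, we conclude that $\Sigma_0\subset F$.

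Let $\Psi_0$ be a section of $\Sigma_0$. Then $\nabla^\T_X\Psi_0\in F$ and $m_i\nabla^\T_X\Psi_0=-a_i(X)\Psi_0$. Inserting this into (\ref{star}) gives
\[
a_1(Y)a_2(X)=a_2(Y)a_1(X)
\]
in the Clifford algebra of $U^\perp/U$. For $X=Y=X_j$ this says that $a_1(X_j)$ and $a_2(X_j)$ are linearly dependent. Pairing with $e_+$ shows $a_2(X_1)=a_1(X_2)=0$. For $Y=X_1$, $X=X_2$ we then get $a_1(X_1)a_2(X_2)=0$. So $a_1(X_1)=a_2(X_2)$ is a non-zero null vector of $U^\perp/U$. It defines an isotropic 3-space $L\supset U$, and (\ref{star}) shows $F\subset\Ann\Lambda^2L$. Both spaces have dimension $d$, so they are equal.

By Lemma \ref{null}, $\Lambda^2L$ is the space of all bivectors annihilating $F$. Hence $L$ extends to a parallel subbundle over $M$, and $\Omega$ has values in $\Lambda^2L$. In particular $L$ is flat. By (\ref{dense}), near each point of an open dense set $L$ has a parallel section $\zeta$ with $\la\zeta,e_+\ra>0$. Rescale $g$ so that $\la\zeta,e_+\ra=1$. Differentiation gives $\zeta\perp TM$, hence $\zeta=e_-$ and $P=0$. So $L=\R e_-\oplus N'$ for a parallel isotropic plane $N'\subset TM$, and $R$ has values in $\Lambda^2N'$.

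Thus $N'^\perp$ is locally spanned by parallel vector fields. The non-degenerate part splits off a flat factor $\la dz,dz\ra$. The two fields spanning $N'$ are commuting Killing fields $\partial_{y_i}$, and are gradients of functions $x_i$. So the other factor is $2\sum dx_idy_i+\sum h_{ij}(x)dx_idx_j$. A substitution $y_i\mapsto y_i+u_i(x)$ removes $h_{22}$ and $h_{12}$.

Conversely, the metric (\ref{walker}) is Ricci-flat, with curvature in $\R\,\partial_{y_1}\wedge\partial_{y_2}$. So $L=\spa(e_-,\partial_{y_1},\partial_{y_2})$ is parallel, and $\Ann\Lambda^2L$ is a flat parallel subbundle of rank $d$. \qed

\subsection*{Equality for $\nu\le1$}

There are two kinds of models. A {\em pp-wave} is a Lorentzian manifold with a parallel null vector field $\ell\neq0$ and all $R(X,Y)\in\ell\wedge\ell^\perp$. On it $\Ann\ell\subset S$ is a flat parallel subbundle of rank $d/2$. The example $2ds\,dt+x_1^3ds^2+\sum dx_j^2$ is not conformally flat for any $n\ge3$.

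For the second kind, let $\Phi^{n-4}$ be Riemannian or Lorentzian with a parallel vector field $\xi$, and put $\kappa=\la\xi,\xi\ra$. Let $(K^4,g_K,J)$ be a Riemannian K\"ahler surface with a 1-form $\alpha$ such that $d\alpha=2g_K(J\cdot,\cdot)$. Give $K\times\Phi$ the metric which restricts to that of $\Phi$, and for which $X\mapsto X+\alpha(X)\xi$ maps $TK$ isometrically onto $T\Phi^\perp$. We call it a {\em twisted product}. It is {\em special} if
\begin{equation}\label{special}
\Ric^K=6\kappa\,I\qquad\mbox{and}\qquad R^\Phi=-\widehat T,\quad T=\xi\otimes\xi-\tfrac\kappa2I .
\end{equation}
Then $\Phi$ is conformally flat and locally symmetric. Locally and up to homothety, the special twisted products are:
\begin{itemize}
\item for $\xi=0$, a hyperk\"ahler 4-manifold times a flat space;
\item for $\kappa=\pm1$, a Riemannian or Lorentzian Einstein--Sasaki metric $g_K\pm(dt-\alpha)^2$ times a space of constant curvature $\mp1$;
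\item for $\xi\ne0$ null, $g_K+2ds\,(dt-\alpha)-\|x\|^2ds^2+\sum_{j=1}^{n-6}dx_j^2$ with $g_K$ hyperk\"ahler.
\end{itemize}

\begin{lem}\label{twist}
\begin{enumerate}
\item A simply connected special twisted product has $q\ge\frac12$.
\item Let $\nu\le1$, and let $\Pi\subset\T_\C$ be a parallel isotropic subbundle of rank $3$ with $\Ann\Pi\subset F$. Suppose that at $x$ the space $\Pi\cap e_+^\perp$ is a plane on which $\la w,\bar w\ra$ is positive definite. Then near $x$ the metric is conformal to a special twisted product.
\end{enumerate}
\end{lem}

\pf We begin with a computation used in both parts. Let $E\subset TM$ be a space-like subbundle of rank $4$ with an orthogonal complex structure $J$, extended by zero on $E^\perp$. Let $E^{1,0}$ be the $i$-eigenbundle of $J$. Let $\xi\perp E$ be a vector field and $\kappa=\la\xi,\xi\ra$. Put
\begin{equation}\label{Pi}
z=e_-+\tfrac\kappa2e_++i\xi,\qquad\Pi=E^{1,0}\oplus\C z,\qquad P_0=\kappa\,{\rm pr}_E+\xi\otimes\xi-\tfrac\kappa2I .
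\end{equation}
For sections $w$ of $E^{1,0}$, formula (\ref{trac}) gives
\begin{align*}
\nabla^\T_Xw+\la X,w\ra z&=\nabla_Xw+i\la X,w\ra\xi+\la(\tfrac\kappa2-P)X,w\ra e_+,\\
\nabla^\T_Xz+i\la X,\xi\ra z&=(P+\tfrac\kappa2-\xi\otimes\xi)X+i\nabla_X\xi+\big(\tfrac12X(\kappa)+i\la(\tfrac\kappa2-P)X,\xi\ra\big)e_+ .
\end{align*}
The bundle $\Pi$ is parallel if and only if both right-hand sides lie in $E^{1,0}$. In that case the self-adjoint map $P+\frac\kappa2-\xi\otimes\xi$ has image in $E$ and equals $\kappa$ on $E$. So $\Pi$ is parallel if and only if $P=P_0$ and
\begin{equation}\label{struc}
\nabla_X\xi=-\kappa JX,\qquad\nabla_Xw+i\la X,w\ra\xi\in E^{1,0} .
\end{equation}
The first equation makes $\kappa$ constant.

By the Koszul formula, (\ref{struc}) holds on every twisted product, with $E=T\Phi^\perp$. Conversely, assume (\ref{struc}). Then $E^\perp$ is integrable with totally geodesic leaves, along which $\xi$ is parallel. For sections $X,Y$ of $E$, the $E^\perp$-part of $\nabla_XY$ is $\la JX,Y\ra\xi$. This is skew, so the leaves are locally the fibres of a semi-Riemannian submersion onto some $K^4$. For a section $U$ of $E^\perp$, the $E$-parts of $\nabla_Uw$ and $\nabla_wU$ lie in $E^{1,0}$. So $J$ descends to $K$, where it is parallel.

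For a horizontal lift $X^h$ the bracket $[X^h,\xi]$ is vertical, and by (\ref{struc}) it is also horizontal. Hence it vanishes. Moreover $[X^h,Y^h]=[X,Y]^h+2\la JX,Y\ra\xi$. If $d\alpha=2g_K(J\cdot,\cdot)$, the fields $X^h-\alpha(X)\xi$ therefore span an integrable distribution. Their flows preserve $\xi$ and the fibre metrics. So $M$ is locally a twisted product.

On a twisted product, form the connection (\ref{trac}) with $P_0$ in place of $P$. It preserves $\Pi$, and its curvature is $W_0+e_+\wedge C_0$ with $W_0=R+\widehat{P_0}$. This curvature annihilates $e_+$, so it preserves $\Pi\cap e_+^\perp=E^{1,0}$. Hence all $W_0(X,Y)$ preserve $E^{1,0}$. By the Bianchi identity, $W_0$ is the sum of a curvature tensor on $E$ and one on $E^\perp$. By O'Neill's formulas these are
\begin{equation}\label{parts}
R^K-\kappa R^{FS}\qquad\mbox{and}\qquad R^\Phi+\widehat T .
\end{equation}
Here $R^{FS}$ is the K\"ahler curvature tensor with sectional curvature $1+3\la JX,Y\ra^2$, whose Ricci tensor is $6I$.

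\medskip
1. If (\ref{special}) holds, then $W_0$ is a Ricci-flat K\"ahler curvature tensor on $E$. So $P=P_0$, and $W=W_0$ has values in $\mathfrak{su}(E)$. Then $\Omega z=C-i\la C,\xi\ra e_+$ lies in $E^{1,0}$, so the real vector $C(X,Y)$ vanishes. By Lemma \ref{null}, the parallel bundle $\Ann\Pi\oplus\Ann\bar\Pi$ is flat. Its rank is $d/2$.

\medskip
2. By Lemma \ref{null}, $\Lambda^3\Pi$ is flat. Choose a non-zero local parallel section $\Upsilon$ of it, and a unitary frame $w_1,w_2$ of $\Pi_0=\Pi\cap e_+^\perp$. Define $z\in\Pi$, up to a phase, by requiring $z\perp\bar\Pi_0$ and $w_1\wedge w_2\wedge z\in U(1)\cdot\Upsilon$. Choose this phase and the metric in the conformal class so that $\la z,e_+\ra=1$.

Differentiating $w_1\wedge w_2\wedge z$ shows that $\nabla^\T_Xz\equiv i\theta(X)z$ modulo $\Pi_0$, with $\theta$ real. Differentiating $\la z,e_+\ra=1$ gives $\la z,X\ra=-i\theta(X)$. Since $z$ is null, it has the form (\ref{Pi}) with a real vector field $\xi$. The plane $\Pi_0$ is orthogonal to $e_+$, $z$ and $\bar z$, so it equals $E^{1,0}$ for some $E\subset\xi^\perp\subset TM$. Hence $M$ is locally a twisted product, and $W=W_0$.

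For $U\in E^\perp$ we have $U-i\la U,\xi\ra e_+\in\Pi^\perp$. By Lemma \ref{null} the real vector $\Omega(X,Y)U$ lies in $\Pi\cap e_+^\perp=E^{1,0}$, so it vanishes. Thus the second tensor in (\ref{parts}) is zero, and the first is trace-free. This is (\ref{special}). \qed

\begin{pr}\label{eq1}
Let $\nu=0$ and $n\ge4$, or $\nu=1$ and $n\ge5$. If $q(M)=\frac12$, then on an open dense set $g$ is locally conformal to a pp-wave or to a special twisted product. Conversely, simply connected, non-conformally flat manifolds of these two kinds have $q=\frac12$.
\end{pr}

\pf The converse follows from Proposition \ref{gap}, Lemma \ref{twist} and the remark on pp-waves. Let $q=\frac12$. Wherever $W\ne0$ we have $F^1=0$ and $\dim F^0=d/2$. So each non-zero $W(X,Y)$ is of one of the two types in Lemma \ref{half}.2.

\medskip
{\bf 1. case:} All $W(X,Y)$ are nilpotent. Then near a point with $W\ne0$ we have $F^0=\Ann\ell$ for a null vector field $\ell$. Differentiating $\ell\cdot\varphi=0$ gives
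\begin{equation}\label{ell}
(\nabla_X\ell)\cdot\varphi+X\cdot\ell\cdot\psi+2\la X,\ell\ra\psi=0 .
\end{equation}
Choose $\ell^*$ with $\la\ell,\ell^*\ra=1$. Let $E_0=\{\ell,\ell^*\}^\perp$, and let $\beta(X)$ be the $E_0$-part of $\nabla_X\ell$. For unit vectors $X\in E_0$, (\ref{ell}) gives $\ell\cdot\psi=X\cdot\beta(X)\cdot\varphi$. Here $\varphi$ runs through $\Ann\ell\simeq\Delta(E_0)$. So the Clifford product $X\beta(X)$ does not depend on $X$. Its bivector part is divisible by every $X\in E_0$, and hence vanishes, since $\dim E_0\ge3$.

Thus $\ell\cdot\psi$ is a fixed real multiple of $\varphi$. Now (\ref{ell}) with $X=\ell^*$ gives $\psi=u\cdot\varphi$ for a real vector $u$ independent of $\varphi$. Therefore $F=(1+e_+u)\Ann\{e_-,\ell\}$. As $1+e_+u$ lies in the spin group, $F=\Ann L$ for a real isotropic plane $L$. This plane extends to a parallel subbundle over $M$.

Take a local metric as in Theorem \ref{LN}, with parallel null line $\R\ell$. Again $F^0=\Ann\ell$, so $W(X,Y)\in\ell\wedge\ell^\perp$ by Lemma \ref{null}. Since $P$ is a multiple of $\ell\otimes\ell$, also $R(X,Y)\in\ell\wedge\ell^\perp$. Hence $\ell$ can be rescaled to a parallel field, and the metric is a pp-wave.

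\medskip
{\bf 2. case:} Some $W(X_0,Y_0)$ is not nilpotent. Then it is of the second type on an open set. There the semisimple part of $\Omega(X_0,Y_0)$ is $\lambda(e_1\wedge e_2+e_3\wedge e_4)$, for an orthonormal frame of a smooth space-like subbundle $E\subset e_+^\perp\subset\T$. So $F$ lies in the $(+1)$-eigenbundle $\Sigma^+$ of $\omega=e_1e_2e_3e_4$, which has rank $d$.

Fix a point and a tangent vector $X$ not orthogonal to $E$. Let $a_i$ be the $E^\perp$-part of $\nabla^\T_Xe_i$, and put $\eta=\sum e_i\wedge a_i$. Then $\eta\ne0$, since $\la a_i,e_+\ra=-\la e_i,X\ra$. We have $\nabla^\T_X\omega=[\eta,\omega]=2\eta\omega$. Differentiating $\omega\Psi=\Psi$ therefore gives $\eta F=0$.

Rotate the frame $(e_i)$ so that the $a_i$ are mutually orthogonal. Then the $e_i\wedge a_i$ commute. Those with non-null $a_i$ add up to the semisimple part $\eta_s$ of $\eta$, and $\eta_sF=0$.

Suppose that $\eta_s\ne0$. The element $\omega$ anticommutes with each $e_ia_i$, so it interchanges opposite joint eigenspaces of the terms of $\eta_s$. Hence exactly half of $\Ann\eta_s$ lies in $\Sigma^+$, and $\dim\Ann\eta_s\ge d$. By Lemma \ref{half}, after renumbering, $\eta_s=e_1\wedge a_1+e_2\wedge a_2$ with $\la a_1,a_1\ra=\la a_2,a_2\ra$. If instead $\eta_s=0$, the $a_i$ span a real isotropic space, of dimension at most $\nu+1\le2$. A further rotation then gives $a_3=a_4=0$.

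In both cases $e_1\wedge a_1+e_2\wedge a_2$ annihilates $F$, and $z=a_1-ia_2$ is a non-zero null vector. Put $w_1=e_1-ie_2$, $w_2=e_3+ie_4$ and $\Pi=\spa(w_1,w_2,z)$. We have
\[
\Sigma^+=\Ann\{w_1,w_2\}\oplus\Ann\{\bar w_1,\bar w_2\},\qquad2(e_1a_1+e_2a_2)=w_1\bar z+\bar w_1z .
\]
This operator maps the two summands into $\Ann\{\bar w_1,w_2\}$ and $\Ann\{w_1,\bar w_2\}$, with kernels $\Ann\Pi$ and $\Ann\bar\Pi$. Comparing dimensions gives $F=\Ann\Pi\oplus\Ann\bar\Pi$ at our point. So $\Pi$ extends to a parallel subbundle over $M$ with $\Ann\Pi\subset F$.

It remains to verify the hypothesis of Lemma \ref{twist}.2 on an open dense set. The Hermitian form of $\Pi$ has at least two positive directions. If it is definite, apply (\ref{dense}) to $\Pi$. If it is degenerate, apply (\ref{dense}) to its radical. If it has signature $(2,1)$, then $\nu=1$, and $(\Pi\oplus\bar\Pi)^\perp$ is space-like of rank $n-4\ge1$. By (\ref{dense}), $e_+$ has a non-zero component in this bundle on an open dense set. There the $\Pi$-component $u$ of the null vector $e_+$ satisfies $\la u,\bar u\ra<0$. So its Hermitian complement $\Pi\cap e_+^\perp$ is a positive definite plane. \qed

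In particular the bounds of Proposition \ref{gap} are attained: by the product of a K3 surface with $\R^{n-4}$ for $\nu=0$, by pp-waves for $\nu=1$, and by the symmetric spaces in (\ref{table}) with $k=2$ for $\nu\ge2$.

\end{document}
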